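\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bK}{\mathbb K}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\GF}{GF}
\newcommand{\elem}{\varepsilon}
\newcommand{\con}{/}
\newcommand{\qn}[1]{[#1]_q}

\begin{document}
\sloppy

\title[The spectrum of exponential growth rates]{On the spectrum of
exponential growth rates of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cM$ be a minor-closed class of matroids whose growth rate function $h$
is exponential with base $q$. Geelen and Nelson proved that
$h(n)=\frac{q^{n+k}-1}{q-1}-qd$ for all large $n$, where $k$ and $d$ are
integers with $k\ge 0$ and $0\le d\le\frac{q^{2k}-1}{q^2-1}$. They also
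conjectured that every such pair occurs. We prove that the number of values of
$d$ occurring with a given $k$ is $q^{(1+o(1))k}$, about the square root of the
number conjectured. The conjecture fails for every $k\ge 2$. We list the values
that occur for $k\le 3$, and characterize them by a finite condition for all
$k$. We also show that, for $k\ge 2$, excluding the $(q^3+1)$-point line forces
$d=\frac{q^{2k}-1}{q^2-1}$, while excluding any longer line leaves between
linearly and polynomially many values of $d$.
\end{abstract}

\maketitle

\section{Introduction}

We investigate which functions occur as growth rates of exponentially dense
classes of matroids. Minor-closed classes are taken to be closed under
isomorphism, and $\elem(M)$ denotes the number of points of a matroid $M$. The
\emph{growth rate function} of a class $\cM$ is
\[h_{\cM}(n)=\max(\elem(M): M\in\cM,\ r(M)\le n).\]
Suppose that $\cM$ is minor-closed and omits some rank-$2$ uniform matroid. By
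the Growth Rate Theorem of Geelen, Kabell, Kung and Whittle (see [\ref{gkw}]),
either $h_{\cM}(n)=O(n^2)$, or there is a prime power $q$ such that
$h_{\cM}(n)=O(q^n)$ and $\cM$ contains every $\GF(q)$-representable matroid. In
the second case $\cM$ is \emph{base-$q$ exponentially dense}. We fix a power
$q$ of a prime $p$ throughout, allow implied constants to depend on $q$, and
write
\[\qn{n}=\frac{q^n-1}{q-1}\qquad\text{and}\qquad
\Delta_k=\frac{q^{2k}-1}{q^2-1}.\]

Extending work of Nelson [\ref{sqf}], Geelen and Nelson [\ref{gn1}] proved
that if such a class omits $U_{2,q^2+q+1}$, then its growth rate function is
eventually $\qn{n+k}-q\Delta_k$ for some $k$. They later treated all classes,
with less information about the constant term [\ref{gn2}, Theorem~1.2].

\begin{theorem}[Geelen and Nelson]\label{gnthm}
For each base-$q$ exponentially dense minor-closed class $\cM$ there are
integers $k\ge 0$ and $d\in\{0,\dots,\Delta_k\}$ such that
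$h_{\cM}(n)=\qn{n+k}-qd$ for all large $n$. Every $M\in\cM$ of large enough
rank with $\elem(M)=h_{\cM}(r(M))$ has the same simplification as some
$k$-element projection of a projective geometry over $\GF(q)$.
\end{theorem}

We call $(k,d)$ the \emph{type} of $\cM$, and let $D(k)$ be the set of all $d$
for which some class has type $(k,d)$. In [\ref{gn1}], immediately after
Conjecture~1.4, it is conjectured that $D(k)=\{0,\dots,\Delta_k\}$. This set
has more than $q^{2k-2}$ elements. Our main theorem shows that the correct
exponent is only half as large.

\begin{theorem}\label{main1}
For each $k\ge 0$, the set $D(k)$ contains $\{0,1,\dots,\qn{k}\}$. As
$k\to\infty$,
\[|D(k)|\le q^{\,k+O(k\log\log k/\sqrt{\log k})}.\]
In particular, $|D(k)|=q^{(1+o(1))k}$.
\end{theorem}

The proof also shows that, for each $\gamma>0$, the set $D(k)$ is covered by
polynomially many intervals of length $O(q^{(1+\gamma)k})$. The conjecture
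holds for $k\le 1$, but the next result shows that it holds for no other $k$.

\begin{theorem}\label{main2}
If $k\ge 2$ and $d\in D(k)$, then $d\le\qn{2k-2}$ or $d=\Delta_k$. Moreover,
\begin{align*}
D(2)&=\{0,1,\dots,q+1\}\cup\{q^2+1\},\\
D(3)&=\{0,1,\dots,q^2+q+1\}\cup\{q^3+q+1,\ q^4+q^2+1\}.
\end{align*}
\end{theorem}

Since $\Delta_k-1=\frac{q^2}{q+1}\qn{2k-2}$, it follows that
$\Delta_k-1\notin D(k)$ for all $k\ge 2$. For example, $2^{n+2}-c$ is the
eventual growth rate function of a minor-closed class precisely when
$c\in\{1,3,5,7,11\}$.

We next consider the effect of excluding a particular line. For $\ell\ge q$,
let $D(k,\ell)$ be the set of all $d$ for which some class of type $(k,d)$
omits $U_{2,\ell+2}$. The theorem from [\ref{gn1}] quoted above says that
$D(k,\ell)\subseteq\{\Delta_k\}$ when $\ell<q^2+q$. For $k\ge 2$ we find the
exact range in which this holds, and we bound $|D(k,\ell)|$ beyond that range.

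\begin{theorem}\label{main3}
Let $k\ge 2$ and $\ell\ge q$ be integers.
\begin{enumerate}[(i)]
\item If $\ell<q^3$, then $D(k,\ell)\subseteq\{\Delta_k\}$.
\item If $\ell\ge q^3$, then $k/4\le|D(k,\ell)|\le k^{c}$, where $c$ depends
only on $q$ and $\ell$.
\end{enumerate}
\end{theorem}

Thus a class that omits $U_{2,q^3+1}$ has type $(1,0)$ or type $(k,\Delta_k)$
for some $k\ge 0$. All of these types occur. The first is realized by the
truncations of $\GF(q)$-representable matroids [\ref{gn1}], and the others by
classes of $\GF(q^2)$-representable matroids [\ref{sqf}].

Theorem~\ref{finite} below characterizes $D(k)$ for every $k$ by a finite
condition, but we do not obtain a closed formula when $k\ge 4$. Such a formula
may be out of reach. Indeed, $D(k)$ contains $(\qn{k+2}-m)/q$ whenever
$\GF(q)^{k+2}$ has a partition into $m\ge 2$ subspaces of dimension at least
two, and the classification of vector space partitions is a long-standing open
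problem [\ref{heden}]. We have also been unable to decide whether the error
term in Theorem~\ref{main1} is needed.

\begin{problem}
Is $|D(k)|=O(q^k)$?
\end{problem}

\section{Preliminaries}

Theorem~\ref{gnthm} reduces our questions to ones about projections of
projective geometries, where $d$ measures the parallel classes that the
projection creates. Contraction can decrease $d$, and this is the source of the
gaps in Theorem~\ref{main2}. For the upper bound in Theorem~\ref{main1}, we
show that pairs of parallel vectors fall into additive groups. An entropy
argument shows that a few of these groups contain all but $q^{k+o(k)}$ of the
pairs. The order of each group is a power of $p$, which leaves few
possibilities for the leading digits of $d$.

Our matroid terminology is that of Oxley [\ref{oxley}]. Vector spaces are
finite-dimensional and over $\GF(q)$. A \emph{projection on} a vector space $V$
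is a matroid $M$ with ground set $V$ in which every flat is a subspace and $0$
is the only loop. These are the loopless $q$-matroids in a different notation;
see [\ref{jany}]. The \emph{nullity} of a subspace $X$ is
$\nu(X)=\dim X-r(X)$, and we put $\nu(M)=\nu(V)$. Nullity is nonnegative and
increasing. Since $r(X+Y)=r(X\cup Y)$, any two subspaces satisfy
\begin{equation}\label{submod}
\begin{split}
r(X\cap Y)&\le r(X)+r(Y)-r(X+Y),\\
\nu(X\cap Y)&\ge\nu(X)+\nu(Y)-\nu(X+Y).
\end{split}
\end{equation}

The restriction of $M$ to a subspace is a projection. If $F$ is a flat, then we
regard $M\con F$ as a projection on $V/F$; this does not affect its
simplification. Its nullity is $\nu(M)-\nu(F)$. A point of $M$ that is not
contained in $F$ meets $F$ only in $0$, and so maps injectively into a point of
$M\con F$. A \emph{section} of $M$ is a projection $(M|F')\con F$, where
$F\subseteq F'$ are flats.

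The points of $M$ are subspaces that partition the nonzero vectors. A point is
\emph{thin} if it has dimension one, and \emph{thick} otherwise. The
\emph{defect} of $M$ is
\[d(M)=\sum_P\qn{\dim P-1},\]
where $P$ ranges over the points. As $\qn{m}=1+q\qn{m-1}$, we have
$\elem(M)=\qn{\dim V}-q\,d(M)$. In particular, $d(M)\le\qn{\dim V-1}$ when
$V\ne 0$.

We will use two kinds of examples. First, if $\bK$ is a finite extension of
$\GF(q)$ and $V$ is a $\GF(q)$-subspace of $\bK^n$, then linear dependence over
$\bK$ defines a projection $M_{\bK}(V)$ on $V$. Second, any partition of a
vector space into two or more subspaces is the set of points of a rank-$2$
projection; such examples appear for $q$-matroids in [\ref{gj}].

A projection \emph{belongs} to a class if its simplification is a member. We
use Theorem~\ref{gnthm} through the following lemma.

\begin{lemma}\label{extremal}
If $\cM$ has type $(k,d)$ and $n$ is large, then a projection of rank $n$,
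nullity $k$ and defect $d$ belongs to $\cM$.
\end{lemma}

\begin{proof}
For large $n$, the value $h_{\cM}(n)$ is attained in rank $n$. By
Theorem~\ref{gnthm}, it is attained by the simplification of a $k$-element
projection $M$ of the rank-$(n+k)$ projective geometry over $\GF(q)$. Every
flat of $M$ is a flat of the geometry. If $M$ had a loop, then
$\elem(M)\le\qn{n+k-1}<h_{\cM}(n)$. So $M$ is loopless, and replacing its
elements by vectors gives the required projection.
\end{proof}

For $j=1$, the next argument appears in the proof of [\ref{gn1}, Lemma~3.1].

\begin{lemma}\label{core}
Let $M$ be a projection of nullity $k$, let $j\ge 1$ be an integer, and let $F$
be the flat spanned by the points of dimension greater than $j$. Then
$j\,r(F)\le\nu(F)$, and so $\dim F\le k+k/j$. If $j\,r(F)=\nu(F)$, then each of
these points has dimension $j+1$.
\end{lemma}

\begin{proof}
Choose $s=r(F)$ of these points $P_1,\dots,P_s$ that span $F$; the first may be
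chosen arbitrarily. Each meets the closure of its predecessors only in $0$, so
their sum is direct. Thus $\nu(F)\ge\sum_i(\dim P_i-1)\ge js$.
\end{proof}

The flat spanned by the thick points is the \emph{core} of $M$. Its dimension
is at most $2\nu(M)$.

\begin{lemma}\label{linesize}
A rank-$2$ projection with a point $P$ of dimension $c$ has at least $q^c+1$
points.
\end{lemma}

\begin{proof}
Let $x\notin P$. A point other than $P$ contains at most one vector of the
coset $x+P$.
\end{proof}

\section{Stable projections}

In this section we describe $D(k)$ without reference to minor-closed classes.
A flat $C$ of a projection $M$ is \emph{null} if $\nu(C)=0$. Each thin point is
a null flat, and no null flat contains a thick point. Let $d^*(M)$ be the
minimum of $d(M\con C)$ over all null flats $C$, and call $M$ \emph{stable} if
$d^*(M)=d(M)$. A projection with no thin points is stable.

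Suppose that $M$ is a projection on a subspace $W$ of $V$. The function
$X\mapsto\nu(X\cap W)$ on the subspaces of $V$ satisfies the second inequality
in (\ref{submod}), and increases by $0$ or $1$ when a vector is added to $X$.
It is therefore the nullity function of a projection $M'$ on $V$, which we call
a \emph{trivial extension} of $M$. We note three properties.
\begin{itemize}
\item $M'$ and $M$ have the same thick points, since a two-dimensional subspace
of nullity one lies in $W$.
\item If $C$ is a flat of $M'$, then $M'\con C$ is a trivial extension of a
copy of $M\con(C\cap W)$. This holds because $X\cap(W+C)=(X\cap W)+C$ whenever
$C\subseteq X$.
\item The trivial extensions of $M_{\bK}(W)$ are the projections
$M_{\bK}(W\oplus\GF(q)^j)$ for $j\ge 0$.
\end{itemize}

\begin{lemma}\label{realize}
If $M$ is a projection of nullity at most $k$, then $d^*(M)\in D(k)$. If also
$M=M_{\bK}(W)$ and $\nu(M)=k$, then $d^*(M)\in D(k,\ell)$ for all
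$\ell\ge|\bK|$.
\end{lemma}

\begin{proof}
Let $W$ be the ground set of $M$. For each large $n$, let $M'_n$ be the trivial
extension of $M$ to a space of dimension $n+k$, and let $M_n$ be the truncation
of $M_n'$ to rank $n$. Let $\cM$ consist of all minors of the simplifications
of the $M_n$. By considering subspaces that meet $W$ only in $0$, we see that
$\cM$ contains all $\GF(q)$-representable matroids.

A member of $\cM$ of rank $m\ge 2$ has at most $\elem(M_n\con C)$ points, for
some $n$ and some flat $C$ of $M'_n$ of rank $n-m$. Truncation to rank at least
two does not change the points, so
\[\elem(M_n\con C)=\elem(M'_n\con C)
=\qn{m+k-\nu(C\cap W)}-q\,d(M\con(C\cap W)).\]
This is at most $\qn{m+k}$. For large $m$ it is at most $\qn{m+k}-q\,d^*(M)$,
with equality when $C$ is a null flat of $M$ attaining $d^*(M)$ and
$n=m+\dim C$. Hence $\cM$ has type $(k,d^*(M))$. Under the additional
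hypotheses, $M_n=M_n'$ is $\bK$-representable, so $U_{2,|\bK|+2}\notin\cM$.
\end{proof}

\begin{theorem}\label{finite}
An integer $d$ lies in $D(k)$ if and only if $d$ is the defect of a stable
projection of nullity at most $k$. This projection can be chosen on a space of
dimension less than $2^{k+1}$.
\end{theorem}

\begin{proof}
Lemma~\ref{realize} gives one direction. For the other, let $\cM$ have type
$(k,d)$, and suppose that $h_{\cM}(n)=\qn{n+k}-qd$ for $n\ge n_0$. Let $M$ be a
projection given by Lemma~\ref{extremal} with rank at least $n_0+2^{k+1}$.
Choose a flat $W$ of $M$ that is maximal subject to
$\dim W\le 2^{\nu(W)+1}-2$; the zero flat satisfies this inequality.

\begin{claim}
If $X$ is a subspace with $\dim X\le\dim W+2$, then $\nu(X\cap W)=\nu(X)$.
\end{claim}

\begin{proof}[Proof of claim:]
Otherwise $\nu(W+X)>\nu(W)$ by (\ref{submod}). Let $W'=\cl(W+X)$ and
$j=\nu(W')-\nu(W+X)$. Then
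\[\dim W'=\dim(W+X)+j\le 2\dim W+2+j\le 2^{\nu(W)+2}-2+j.\]
As $\nu(W')\ge\nu(W)+1+j$, the right side is at most $2^{\nu(W')+1}-2$. This
contradicts the choice of $W$.
\end{proof}

Let $C\subseteq W$ be a null flat, and let $X/C$ be a two-dimensional subspace
of rank one in $M\con C$. Then $\nu(X)=1$, so $\nu(X\cap W)=1$ by the claim.
Thus $(X\cap W)/C$ has nullity one in $M\con C$, which forces $X\subseteq W$.
It follows that $d((M|W)\con C)=d(M\con C)$. Now $M\con C$ belongs to $\cM$ and
has nullity $k$ and rank at least $n_0$, so $d(M\con C)\ge d$, with equality
when $C=0$. Therefore $M|W$ is stable and has defect $d$.
\end{proof}

\section{Gaps}

We now prove the restrictions on stable projections that are needed for
Theorem~\ref{main2}.

\begin{lemma}\label{thinpoint}
Let $M$ be a stable projection whose core $F$ satisfies $\nu(F)=\nu(M)$. If $F$
contains a thin point, then $d(M)\le\qn{\dim F-2}$.
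\end{lemma}

\begin{proof}
By (\ref{submod}), every subspace $X$ satisfies $\nu(X\cap F)=\nu(X)$, so $M$
is a trivial extension of $M|F$. If $C$ is a thin point in $F$, then
$d(M)\le d(M\con C)=d((M|F)\con C)\le\qn{\dim F-2}$.
\end{proof}

\begin{lemma}\label{topgap}
If $k\ge 2$ and $M$ is a stable projection of nullity at most $k$, then
$d(M)\le\qn{2k-2}$ or $d(M)=\Delta_k$.
\end{lemma}

\begin{proof}
Let $F$ be the core, and suppose that $d(M)>\qn{2k-2}$. Since $d(M)=d(M|F)$, we
have $\dim F\ge 2k$. By Lemma~\ref{core}, $r(F)=\nu(F)=k$ and every thick point
has dimension two. By Lemma~\ref{thinpoint}, the thick points cover $F$. So
there are $\Delta_k$ of them.
\end{proof}

The count at the end of the next proof is modelled on Bruck's bound for the
order of a subplane [\ref{bruck}].

\begin{lemma}\label{three}
If $M$ is a stable projection of nullity at most $3$ and $d(M)>\qn{3}$, then
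$d(M)$ is $q^3+q+1$ or $q^4+q^2+1$.
\end{lemma}

\begin{proof}
The core $F$ has dimension at least $5$. By Lemma~\ref{core}, $\nu(F)=3$ and
$r(F)\in\{2,3\}$.

Suppose that $r(F)=2$, so $\dim F=5$. By Lemma~\ref{thinpoint}, every point in
$F$ is thick. Hence these points have dimension two or three, and at most one
has dimension three. Since $q+1$ does not divide $\qn{5}$, exactly one does.
There are $(\qn{5}-\qn{3})/(q+1)=q^3$ others, so $d(M)=q^3+q+1$.

Now suppose that $r(F)=3$, so $\dim F=6$. Every thick point has dimension two,
and there are $d(M)$ of them. Call a rank-$2$ flat a \emph{block} if it
contains two thick points. Some thick point lies outside any given block, so
each block has dimension exactly $4$, and contains at most $q^2+1$ thick
points. Two distinct blocks meet in a flat of rank at most one and dimension at
least two, that is, in a thick point. The thick points and the blocks therefore
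form a near-pencil or a projective plane. A near-pencil would give
$d(M)\le q^2+2\le\qn{3}$. So they form a plane of some order $m\le q^2$, and
$d(M)=m^2+m+1$. As $d(M)>\qn{3}$, we have $m>q$.

Each block contains $(q^2-m)(q+1)$ thin points, and no thin point lies in two
blocks. Counting the one-dimensional subspaces of $F$ and dividing by $q+1$
gives
\[(m^2+m+1)(q^2+1-m)\le q^4+q^2+1.\]
This rearranges to $(q^2-m)(m^2-q^2)\le 0$, so $m=q^2$.
\end{proof}

\section{Excluding a short line}

The following lemma gives the first part of Theorem~\ref{main3}. Stability
plays no role in it.

\begin{lemma}\label{shortline}
Let $M$ be a projection on $V$ with rank at least $3$, nullity $k\ge 2$, and no
$U_{2,q^3+1}$-minor. Then the core of $M$ has dimension $2k$ and is partitioned
into two-dimensional points. In particular, $d(M)=\Delta_k$.
\end{lemma}

\begin{proof}
A rank-$2$ section of $M$ has at most $q^3$ points. By Lemma~\ref{linesize},
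these points have dimension at most two. Since $\qn{5}>q^3(q+1)$, the section
has dimension at most $4$. It follows that points have dimension at most two in
every section of rank at least two, and, by contracting one point at a time,
that $\dim V\le 2r(M)$.

If $M$ has no thin point, then its core is $V$, and Lemma~\ref{core} gives
$\dim V=2k$, as required. We may thus assume that $M$ has a thin point $C$. We
use induction on $r(M)$.

\begin{claim}
The lemma holds when $r(M)=3$.
\end{claim}

\begin{proof}[Proof of claim:]
Here $M\con C$ has rank two, so $k=2$ and $\dim V=5$. Suppose that some
rank-$2$ flat $G$ has dimension $4$. Contracting a thin point of $G$ would give
a rank-$2$ section with a three-dimensional point. So $G$ has no thin point,
and $G$ is the required core.

Suppose instead that every rank-$2$ flat has dimension at most $3$. Then $M$
has at most one thick point, and so has at least $\qn{5}-\qn{2}=q^2\qn{3}$ thin
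points. Call a rank-$2$ flat \emph{plain} if it has dimension $3$ and contains
no thick point. For each thin point $C'$ we have
$\qn{4}-q\,d(M\con C')\le q^3$, so $M\con C'$ has at least $q+2$ thick points.
These correspond to three-dimensional flats containing $C'$, at most one of
which is not plain. Each plain flat contains $\qn{3}$ thin points, so there are
at least $q^2(q+1)$ plain flats.

Two distinct plain flats meet in dimension at most one, so their sum is $V$.
Their annihilators are therefore two-dimensional subspaces of $V^*$ that meet
only in $0$. This gives $q^2(q+1)^2\le\qn{5}$, which is false.
\end{proof}

Now let $r(M)\ge 4$. By induction, $M\con C$ has $\Delta_k\ge 2$ thick points.
Let $P$ be one of them, and let $G'$ be the flat of $M\con C$ spanned by $P$
and another thick point. Then $\dim G'=4$, so the preimage $Y$ of $G'$ is a
flat of $M$ with rank $3$ and nullity $2$. By the claim, $Y$ contains a
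four-dimensional flat $G$ that is partitioned into two-dimensional points. As
$C$ is thin, $C\cap G=0$. The quotient map thus takes $G$ isomorphically onto
$G'$, and takes each point in $G$ onto a point in $G'$. In particular, $P$ is
the image of a thick point of $M$. Hence $M$ has at least $\Delta_k$ thick
points. They lie in the core, which has dimension at most $2k$, and the result
follows.
\end{proof}

\section{Couples}

In this section we find additive structure in the thick points of a projection
$M$ on $V$. The idea is related to Andr\'e's kernel of a translation plane
[\ref{andre}], and to the theorem that normal spreads are Desarguesian (see
[\ref{lv}]). Here, however, the thick points may have different dimensions and
need not cover $V$.

A \emph{couple} is an ordered pair $a=(a_1,a_2)\in V^2$ of linearly independent
vectors that lie in a common point. We say that a pair lies in a subspace if
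both of its entries do, and the rank of a set of pairs is the rank of the set
of their entries. If $F$ is a flat, then a couple either lies in $F$, or has
both entries outside $F$ and maps to a couple of $M\con F$.

Two couples $a$ and $b$ are \emph{linked} if they lie in different points and
$a-b$ has rank at most one. Since distinct points meet only in $0$, the pair
$a-b$ is then a couple in a third point, and it is linked to $a$. The linked
pairs are the edges of a graph on the couples, and a \emph{component} of $M$
will mean the vertex set of a component of this graph.

\begin{lemma}\label{link}
Let $a,b,c$ be couples and $F$ be a flat of a projection $M$.
\begin{enumerate}[(i)]
\item If $a$ is linked to $b$ and to $c$, and $\{a,b,c\}$ has rank $3$, then
$b$ and $c$ are linked.
\item If the images of $a$ and $b$ are linked couples of $M\con F$, then $a$
and $b$ are linked.
\item If $a$ and $b$ are distinct, lie outside $F$, and have the same image in
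$M\con F$, then they are linked.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ are couples in different points, and that some flat
$X$ contains $x-y$ but not $x$. The span $Y$ of the entries of $x$ and $y$ has
rank two, and $r(X+Y)>r(X)$. By (\ref{submod}), $r(X\cap Y)\le 1$, so $x$ and
$y$ are linked.

For (i), let $X$ be the flat spanned by $a-b$ and $a-c$. It has rank at most
two, so it contains $b-c$ but not $b$. For (ii), let $X$ be the preimage of the
point of $M\con F$ containing the image of $a-b$. For (iii), let $X=F$; the
couples $a$ and $b$ lie in different points, because the point containing $a$
meets $F$ only in $0$.
\end{proof}

\begin{lemma}\label{group}
Let $K$ be a component of rank at least $3$. Then any two couples of $K$ in
different points are linked, and $K\cup\{0\}$ is an additive subgroup of $V^2$.
\end{lemma}

\begin{proof}
Call $a\in K$ \emph{rich} if $a$ and its neighbours have rank at least $3$. If
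no couple of $K$ is rich, then each one spans a rank-$2$ flat with its
neighbours. This flat is the same for linked couples, so $K$ has rank two, a
contradiction. If $a$ is rich and $b$ is linked to $a$, then $a$ has a
neighbour $c$ such that $\{a,b,c\}$ has rank $3$, so $b$ is rich by
Lemma~\ref{link}(i). Hence every couple of $K$ is rich.

Suppose that $b,c\in K$ lie in different points and are not linked, and take a
shortest path from $b$ to $c$. By Lemma~\ref{link}(i), any three consecutive
vertices have rank two, so the path lies in a rank-$2$ flat $G$. Let $e$ be a
neighbour of $b$ outside $G$. Applying Lemma~\ref{link}(i) along the path shows
that $e$ is linked to $c$. One more application shows that $b$ is linked to
$c$, a contradiction. This proves the first assertion.

In particular, $b-c\in K$ whenever $b,c\in K$ lie in different points. Let
$b,c\in K$ be distinct couples in the same point $P$, and choose $e\in K$
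outside $P$. The couples $b-e$ and $c-e$ are in $K$ and outside $P$. They lie
in different points, since their difference is a nonzero pair in $P$. So
$b-c\in K$ in this case as well. Finally, $-c=(b-c)-b\in K$ for any distinct
$b,c\in K$. Thus $K\cup\{0\}$ is closed under subtraction.
\end{proof}

\section{Finding a large component}

Our next lemma is the main step towards Theorem~\ref{main1}. It says that a
random couple with much more entropy than the nullity of the projection must
often lie in one particular component. We write $H$ for Shannon entropy to the
base $q$, and use only its basic properties [\ref{ct}]. For an integer
$J\ge 16$, let
\begin{equation}\label{constants}
\Lambda=5\ln(2J+1),\qquad \gamma=\frac{\Lambda+1}{J},\qquad
\delta=q^{-3J},\qquad L=\frac{\Lambda+2}{\delta}.
\end{equation}

\begin{lemma}\label{entropy}
Let $J\ge 16$ be an integer, and let $M$ be a projection on $V$ of nullity $k$.
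If $b=(b_1,b_2)$ is a random couple such that $\Pr(b\in K)<\delta$ for every
component $K$, then $H(b_1)\le(1+\gamma)k+L$.
\end{lemma}

\begin{proof}
For a flat $F$, let $b^F=(b_1^F,b_2^F)$ be the image of $b$ in $(V/F)^2$, and
put
\[H_1(F)=H(b_1^F),\qquad H_2(F)=H(b_2^F\mid b_1^F),\qquad
\mu(F)=\Pr(b^F=0).\]
For $x\ge 0$, let $\psi(x)=5\ln(1+\min(x,2J))$. This function is nondecreasing
and $5$-Lipschitz, and takes values in $[0,\Lambda]$. Define
\[\Psi(F)=H_1(F)+(1+\gamma)\nu(F)+\psi(H_2(F))+L\mu(F).\]
Choose a flat $F$ that maximizes $\Psi$ and, subject to this, is maximal. If
$\mu(F)=1$, then $H_1(F)=H_2(F)=0$, and
$H(b_1)\le\Psi(0)\le\Psi(F)\le(1+\gamma)k+L$. So we assume that $\mu(F)<1$, and
derive a contradiction.

Let $G=F'/F$ be a nonzero flat of $M\con F$. Then $\Psi(F')<\Psi(F)$ and
$H_1(F)-H_1(F')\le\dim G$. Measuring the rank and nullity of $G$ in $M\con F$,
we obtain
\begin{equation}\label{step}
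\gamma\,\nu(G)+L(\mu(F')-\mu(F))<r(G)+\Lambda.
\end{equation}
By the choice of $\gamma$, it follows that every point of $M\con F$ has
dimension at most $J$. By the choice of $L$, it follows that if $r(G)\le 2$,
then $b^F$ is a couple in $G$ with probability less than $\delta$.

\begin{claim}\label{light}
If $K$ is a component of $M\con F$, then $\Pr(b^F\in K)<\delta$.
\end{claim}

\begin{proof}[Proof of claim:]
Let $K'$ be the set of couples of $M$ whose images are in $K$. We may assume
that these images have rank at least $3$, by the last consequence of
(\ref{step}). By Lemmas~\ref{group} and~\ref{link}(ii), any two couples of $K'$
whose images lie in different points are linked. So $K'$ lies in a single
component of $M$, and the claim follows from the hypothesis.
\end{proof}

Let $P=F'/F$ be a point of $M\con F$ whose dimension $c$ is as large as
possible. Since $\mu(F)<1$, the projection $M\con F$ has a couple, so
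$2\le c\le J$. Given $b_1^F$, there are at most $q^c$ possibilities for
$b_2^F$, so $H_2(F)\le c$.

\begin{claim}\label{noloss}
$H(b^F\mid b^{F'})\le 1/J$.
\end{claim}

\begin{proof}[Proof of claim:]
Let $Z$ be the union of the components of $M\con F$ that contain a couple in
$P$. By \ref{light}, the event $b^F\in Z$ has probability
$\pi\le q^{2c}\delta\le 2^{-J}$.

When this event does not occur, $b^{F'}$ determines $b^F$. To see this, let $x$
and $y$ be distinct possible values of $b^F$ that are not in $Z$, and suppose
that $x-y$ lies in $P$. Each of them is zero or a couple outside $P$, and so
both are couples outside $P$. By Lemma~\ref{link}(iii), applied in $M\con F$,
they are linked. Then $x$ is linked to the couple $x-y$ in $P$, contradicting
$x\notin Z$.

In any case, $b^{F'}$ leaves at most $q^{2c}$ possibilities for $b^F$. The
indicator of an event of probability $\pi$ has entropy at most $3\sqrt{\pi}$.
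Conditioning on this indicator gives
\[H(b^F\mid b^{F'})\le 3\sqrt{\pi}+2c\pi
\le 3\cdot 2^{-J/2}+2J\,2^{-J}\le 1/J.\qedhere\]
\end{proof}

Let $u=H_1(F)-H_1(F')$, so $0\le u\le c$. Since $H(b^F)=H_1(F)+H_2(F)$, and
similarly for $F'$, it follows from \ref{noloss} that
\[H_2(F')\ge H_2(F)+u-1/J.\]
As $\nu(F')=\nu(F)+c-1$ and $\mu(F')\ge\mu(F)$, we also have
\[\Psi(F')-\Psi(F)\ge(c-1-u)+\gamma+\psi(H_2(F'))-\psi(H_2(F)).\]
If $u\le c-1$, then the right side is at least $\gamma-5/J>0$. If $u>c-1$,
then, using $H_2(F)\le c$ and $2\le c\le J$, we get
\[\psi(H_2(F'))-\psi(H_2(F))\ge 5\ln\left(1+\frac{c-1-1/J}{c+1}\right)
\ge 5\ln\tfrac54>1.\]
Since $c-1-u\ge-1$, the right side is again positive. In both cases we have
contradicted the choice of $F$.
\end{proof}

\section{Counting defects}

We now show that, when a few components contain most of the couples, the defect
is close to one of a small set of numbers.

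\begin{lemma}\label{count}
For all integers $k\ge 0$ and $J,T\ge 2$ there is a set $S$ of at most
$(2qk+1)^{2T^J}$ real numbers with the following property. Let $F$ be a flat of
a projection $M$ of nullity $k$, and let $e\ge 0$. Suppose that
\begin{itemize}
\item every point outside $F$ has dimension at most $J$, and
\item some collection of at most $T$ components, each of rank at least $3$,
contains all but at most $e$ of the couples outside $F$.
\end{itemize}
Then $|d(M)-\sigma|\le q^{\dim F}+2q^{J^2}e$ for some $\sigma\in S$.
\end{lemma}

\begin{proof}
Let $f(z)=\sum_{i=1}^{J-1}f_iz^i$ be the polynomial that satisfies
\[f(q^m-q)=\frac{\qn{m-1}}{q^m-1}\qquad\text{for } m=1,\dots,J;\]
the case $m=1$ explains why there is no constant term. The nodes are distinct
integers in $[0,q^J]$ and the values lie in $[0,1]$. So Lagrange's formula
gives $|f(z)|\le Jq^{J(J-1)}\le q^{J^2}$ for $0\le z\le q^J$.

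For a vector $x\notin F$, let $n(x)$ be the number of couples with first entry
$x$. If the point containing $x$ has dimension $m$, then $n(x)=q^m-q$.
Therefore
\[d(M)=d(M|F)+\sum_{x\notin F}f(n(x)).\]
Let $n'(x)$ count only those couples that lie in the given components. Then
$n'(x)=n(x)$ for all but at most $e$ vectors $x\notin F$. Hence
$\sigma=\sum_{x\notin F}f(n'(x))$ satisfies the required inequality, and it
remains to bound the number of possibilities for $\sigma$.

By Lemma~\ref{group}, each of the given components becomes a group when $0$ is
added. No nonzero member of this group has first entry $0$, so its members have
distinct first entries. Let $U_1,\dots,U_T$ be the groups formed by these first
entries, padding the list with zero groups if necessary. Then $n'(x)$ is the
number of indices $t$ with $x\in U_t$, and so
\[\sigma=\sum_{i=1}^{J-1}f_i\sum_{t_1,\dots,t_i}
\bigl(|U_{t_1}\cap\dots\cap U_{t_i}|
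-|U_{t_1}\cap\dots\cap U_{t_i}\cap F|\bigr).\]
This expression involves at most $2T^J$ intersections. Each is a subgroup of
the core of $M$, so its order is a power of $p$ that is at most $q^{2k}$. There
are at most $2qk+1$ such powers. We take $S$ to be the set of values of the
expression over all choices of these powers.
\end{proof}

When a line is excluded, the hypotheses of Lemma~\ref{count} hold with bounded
parameters.

\begin{lemma}\label{boundedline}
Let $\ell\ge q$ and $J=\lceil 2\log_q\ell\rceil$. Let $M$ be a projection of
rank at least two with no $U_{2,\ell+2}$-minor. Then $M$ has a flat $F$ of
dimension at most $Jq^J$ that satisfies the hypotheses of Lemma~\ref{count}
with $T=q^J$ and $e=q^{5J}$.
\end{lemma}

\begin{proof}
A rank-$2$ section has at most $\ell+1$ points, and by Lemma~\ref{linesize}
each of them has at most $\ell$ vectors. The section thus has at most $\ell^2$
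vectors, so its dimension is at most $J$. Every rank-$1$ section is a section
of a rank-$2$ section, and so also has dimension at most $J$. Hence a flat of
rank $m$ has dimension at most $mJ$.

Choose a maximal list $a^1,\dots,a^m$ of couples that lie in distinct
components and together have rank $m$. Let $F$ be the flat that they span. By
maximality, every couple outside $F$ lies in one of these $m$ components. A
component of rank at most two has at most $q^{4J}$ couples. It therefore
suffices to show that $m\le q^J$.

Suppose not, and let $G$ be the closure of $\{a^i_1-a^1_1:2\le i\le m\}$. Then
$r(G)\le m-1$, while $G$ and any one vector $a_1^i$ span $F$. So every $a^i$
lies outside $G$. The images of these couples in $M\con G$ have the same first
entry, and lie in a point of dimension at most $J$. Two of the images must
coincide, and by Lemma~\ref{link}(iii) the corresponding couples are linked.
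This is a contradiction.
\end{proof}

\section{The main theorems}

We can now assemble the proofs of the three theorems stated in the
introduction.

\begin{proof}[Proof of Theorem~\ref{main1}]
We start with the lower bound, which is trivial for $k=0$. Let $k\ge 1$ and
$0\le d\le\qn{k}$. A space of dimension $k+2$ contains $d$ two-dimensional
subspaces that pairwise meet in $0$. This is clear for $k=1$. For $k\ge 2$, let
$\bK=\GF(q^k)$ and let $B$ be a two-dimensional subspace of $\bK$. The $q^k$
subspaces
\begin{equation}\label{spread}
\{(\lambda x,x):x\in B\},\qquad\lambda\in\bK,
\end{equation}
of $\bK\oplus B$ pairwise meet in $0$, and $q^k>\qn{k}$. Complete the $d$
subspaces to a partition using one-dimensional subspaces. The resulting
rank-$2$ projection has nullity $k$ and defect $d$. Its nonzero null flats are
its thin points, and contracting one of these leaves a single point of
dimension $k+1$, which has defect $\qn{k}$. So the projection is stable, and
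$d\in D(k)$ by Theorem~\ref{finite}.

For the upper bound, let $J\ge 16$ be an integer, define $\gamma$, $\delta$ and
$L$ by (\ref{constants}), and put
\[T=1/\delta=q^{3J}\qquad\text{and}\qquad R=q^{(1+\gamma)k+L+J+1}.\]
Let $M$ be a projection of nullity $k$, and let $F$ be the flat spanned by its
points of dimension greater than $J$. By Lemma~\ref{core}, $q^{\dim F}\le R$.
Each vector outside $F$ is the first entry of fewer than $q^J$ couples. So if
$b$ is a random couple outside $F$ that takes each value with probability at
most $1/R$, then
\[H(b_1)\ge\log_qR-J>(1+\gamma)k+L.\]
By Lemma~\ref{entropy}, any such $b$ lies in some component with probability at
least $\delta$.

Call a component \emph{large} if it contains at least $R$ couples outside $F$.
A flat of rank two has dimension at most $k+2$, and so contains fewer than
$q^{k+2+J}\le R$ couples outside $F$. Thus every large component has rank at
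least $3$.

There are at most $T$ large components. Otherwise we could choose a large
component uniformly at random, and then choose $b$ uniformly from its couples
outside $F$, contradicting the property just established. Likewise, at most
$TR$ couples outside $F$ lie in the remaining components, since otherwise we
could choose $b$ uniformly from those couples.

Lemma~\ref{count} now applies with $e=TR$. By Lemma~\ref{extremal}, every
member of $D(k)$ is therefore within $3q^{J^2}TR$ of one of at most
$(2qk+1)^{2T^J}$ numbers. For fixed $J$, this is the covering by intervals
mentioned in the introduction. It gives
\[|D(k)|\le 7q^{J^2}TR\,(2qk+1)^{2T^J}.\]
For large $k$, take $J=\bigl\lfloor\sqrt{(\log_qk)/6}\bigr\rfloor$. Then
$T^J\le\sqrt{k}$ and $L=O(\sqrt k)$, so
\[\log_q|D(k)|\le(1+\gamma)k+O(\sqrt{k}\log k).\]
Since $\gamma=O(\log\log k/\sqrt{\log k})$, the theorem follows.
\end{proof}

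\begin{proof}[Proof of Theorem~\ref{main2}]
By Theorem~\ref{finite} and Lemmas~\ref{topgap} and~\ref{three}, no values
other than those stated can occur. The values up to $\qn{k}$ occur by
Theorem~\ref{main1}. For $\bK=\GF(q^2)$, the projection $M_{\bK}(\bK^k)$ has
nullity $k$ and defect $\Delta_k$. For $\bK=\GF(q^3)$, the subspaces in
(\ref{spread}) together with $\bK\oplus 0$ partition $\bK\oplus B$, giving a
rank-$2$ projection of nullity $3$ and defect $q^3+q+1$. Neither of these
projections has a thin point, so both are stable, and Theorem~\ref{finite}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Part (i) follows from Lemmas~\ref{extremal} and~\ref{shortline}. By
Lemmas~\ref{extremal}, \ref{boundedline} and~\ref{count}, every member of
$D(k,\ell)$ is within a bounded distance of one of at most $(2qk+1)^{2T^J}$
numbers. Here $J$, $T$ and the distance depend only on $q$ and $\ell$. This
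gives the upper bound in (ii).

For the lower bound, let $\bK=\GF(q^3)$, and let $B$ be a two-dimensional
subspace of $\bK$. For each integer $a$ with $0\le a\le k/2$, let
$V=\bK^a\oplus B^{k-2a}$ and $M_a=M_{\bK}(V)$. This projection has dimension
$2k-a$ and rank $k-a$, so its nullity is $k$. By Lemma~\ref{realize},
$d^*(M_a)\in D(k,\ell)$.

If $\lambda\in\bK-\GF(q)$, then $\lambda B\ne B$, so $B\cap\lambda^{-1}B$ has
dimension one. Hence $X_\lambda=\{x\in V:\lambda x\in V\}$ has dimension $k+a$.
The couples of $M_a$ are the pairs $(x,\lambda x)$ with $\lambda\notin\GF(q)$
and $0\ne x\in X_\lambda$. A point of dimension $m$ contains at least
$(q^2-1)(q^2-q)\qn{m-1}$ couples, so
\[d^*(M_a)\le d(M_a)\le\frac{(q^3-q)(q^{k+a}-1)}{(q^2-1)(q^2-q)}=\qn{k+a}.\]

Now fix $\lambda\in\bK-\GF(q)$, and let $C$ be a null flat. Every nonzero
vector of $X_\lambda$ lies in a thick point, so $X_\lambda\cap C=0$. Thus at
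least $q^{k+a}-1$ nonzero vectors lie in thick points of $M_a\con C$. Since
$\qn{m-1}\ge(q^m-1)/(q^2-1)$ for $m\ge 2$, this gives
\[d^*(M_a)\ge\frac{\qn{k+a}}{q+1}.\]
As $\qn{j+2}>(q+1)\qn{j}$ for all $j\ge 0$, the values $d^*(M_a)$ are distinct
for distinct even $a$. There are more than $k/4$ such $a$.
\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{andre}
J. Andr\'e,
\"Uber nicht-Desarguessche Ebenen mit transitiver Translationsgruppe,
Math. Z. 60 (1954), 156--186.

\item\label{bruck}
R.H. Bruck,
Difference sets in a finite group,
Trans. Amer. Math. Soc. 78 (1955), 464--481.

\item\label{ct}
T.M. Cover, J.A. Thomas,
Elements of Information Theory, second edition,
Wiley, Hoboken (2006).

\item\label{gkw}
J. Geelen, J.P.S. Kung, G. Whittle,
Growth rates of minor-closed classes of matroids,
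J. Combin. Theory Ser. B 99 (2009), 420--427.

\item\label{gn1}
J. Geelen, P. Nelson,
On minor-closed classes of matroids with exponential growth rate,
Adv. in Appl. Math. 50 (2013), 142--154; arXiv:1110.6668.

\item\label{gn2}
J. Geelen, P. Nelson,
The densest matroids in minor-closed classes with exponential growth rate,
Trans. Amer. Math. Soc. 369 (2017), 6751--6776; arXiv:1410.7676.

\item\label{gj}
H. Gluesing-Luerssen, B. Jany,
Decompositions of $q$-matroids using cyclic flats,
arXiv:2302.02260.

\item\label{heden}
O. Heden,
A survey of the different types of vector space partitions,
arXiv:1103.1031.

\item\label{jany}
B. Jany,
The projectivization matroid of a $q$-matroid,
arXiv:2204.01232.

\item\label{lv}
M. Lavrauw, G. Van de Voorde,
Field reduction and linear sets in finite geometry,
arXiv:1310.8522.

\item\label{sqf}
P. Nelson,
Growth rate functions of dense classes of representable matroids,
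J. Combin. Theory Ser. B 103 (2013), 75--92; arXiv:1105.4162.

\item\label{oxley}
J.G. Oxley,
Matroid Theory, second edition,
Oxford University Press, New York (2011).
\end{list}
\end{document}
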